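# A short proof of the positivity of two-parameter Askey–Wilson moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cho recently proved a conjecture of Kim and Stanton by finding a positive recurrence for the mixed moments of the two-parameter Askey–Wilson polynomials. We derive this recurrence from one elementary identity and the fact that a matrix commutes with its square. We also shorten the proof of Cho's multivariate theorem, and show that the same commutation argument gives a Dyck path formula for the full four-parameter family.

## 1. The theorem, and what is new

We work over $\mathbb Q(A,C,q)$. Write $[k]=1+q+\dots+q^{k-1}$ and $(z;q)_m=\prod_{i=0}^{m-1}(1-zq^i)$. Define polynomials by $p_{-1}=0$, $p_0=1$ and

$$
xp_k=p_{k+1}+\lambda_kp_{k-1},\qquad
\lambda_k=\frac{[k]\,(1+Aq^{k-1})(1+Cq^{k-1})(1-ACq^{k-2})}{(1-ACq^{2k-3})(1-ACq^{2k-1})}.
$$

Up to rescaling, these are the Askey–Wilson polynomials with parameters $(a,-a,c,-c)$, where $A=a^2$ and $C=c^2$. Their *mixed moments* $\nu_{n,k}$ are defined by $x^n=\sum_k\nu_{n,k}p_k$. They vanish unless $0\le k\le n$ and $n-k$ is even. In that range put

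$$
\tau_{n,k}=(ACq^{2k+1};q^2)_{(n-k)/2}\;\nu_{n,k},
$$

and put $\tau_{n,k}=0$ otherwise. In particular $\tau_{0,0}=1$.

**Theorem 1** (Cho [1, Theorem 3.2]). *For $n\ge1$ and $0\le k\le n$ with $n-k$ even,*

$$
\tau_{n,k}(A,C;q)=\tau_{n-1,k-1}(A,Cq^2;q)+[k+1](1+Aq^k)(1+C)\,\tau_{n-1,k+1}(A,C;q).
$$

*Consequently every $\tau_{n,k}$ is a polynomial in $A,C,q$ with nonnegative integer coefficients.*

**Previous work.** Kim and Stanton [4, Proposition 2.9 and Conjecture 1] proved that $\tau_{2n,0}$ is a polynomial with integer coefficients, and conjectured that these are nonnegative. Cho's proof of Theorem 1 is, to my knowledge, the only earlier proof of either the theorem or the conjecture.

That proof introduces auxiliary coefficients $\eta_k$ and verifies two rational-function identities for them [1, (3.3) and (3.4)]. It uses these in a two-step induction to establish a connection formula between the polynomials at $C$ and at $Cq^2$ [1, Lemma 3.3]. It then transfers this formula to the moments and finishes with a third identity.

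**What is new.** We observe that the Jacobi matrices at $C$ and at $Cq^2$ are

$$
UK+(1+C)D\qquad\text{and}\qquad KU+(1+C)D,
$$

where $U$ is the shift, $D$ is a weighted backward shift, and *$K$ is a polynomial in $D$*. The theorem then follows from $KD=DK$. Cho's first two identities and the inductive connection lemma are no longer needed. The only computation left is the one-line expansion behind the third identity.

Section 2 is the whole proof, and it uses no outside result. The later sections are supplements. Section 3 recovers the other two theorems of [1], with two simplifications in the multivariate one. Section 4 extends the argument to four parameters.

The argument has two classical antecedents. Exchanging two matrix factors is the idea of the Darboux transformation. The pattern $g_kh_{k\mp1}$ in (1) below is known for pairs of symmetric measures that differ by a quadratic factor; see Sri Ranga [6, Theorem 1].

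## 2. Proof of Theorem 1

A prime denotes the substitution $C\mapsto Cq^2$. For $k\ge0$ put

$$
g_k=\frac{[k]\,(1+Aq^{k-1})}{1-ACq^{2k-1}},\qquad
h_k=\frac{(1+Cq^k)(1-ACq^{k-1})}{1-ACq^{2k-1}}.
$$

Grouping the factors in the definition of $\lambda_k$ gives

$$
\lambda_k=g_kh_{k-1},\qquad \lambda'_k=g_kh_{k+1}\qquad(k\ge1).\tag{1}
$$

With $s=1+C$ and $t=C(1-q)$, we have $h_k=s-tg_k$, because

$$
(1+Cq^k)(1-ACq^{k-1})=(1+C)(1-ACq^{2k-1})-C(1-q^k)(1+Aq^{k-1}).\tag{2}
$$

Let $e_0,e_1,\dots$ be the standard column vectors, with $e_{-1}=0$. Define matrices by

$$
Je_k=e_{k+1}+\lambda_ke_{k-1},\qquad Ue_k=e_{k+1},\qquad De_k=g_ke_{k-1}\qquad(k\ge0).
$$

Since $J$ represents multiplication by $x$ in the basis $(p_k)$, the $k$th entry of $J^ne_0$ is $\nu_{n,k}$.

For all $k\ge0$ we have $UD^2e_k=g_kg_{k-1}e_{k-1}$ and $D^2Ue_k=g_kg_{k+1}e_{k-1}$. (Note that $g_0=0$, and read both right sides as $0$ when $k=0$.) So (1) and $h_k=s-tg_k$ say that

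$$
J=UK+sD,\qquad J'=KU+sD,\qquad\text{where } K=I-tD^2.
$$

As $K$ commutes with $D$, we get $KJ=J'K$. Also $Ke_0=e_0$. Hence

$$
J^ne_0=UKJ^{n-1}e_0+sDJ^{n-1}e_0=U(J')^{n-1}e_0+sDJ^{n-1}e_0.
$$

The $k$th entry of this equation is

$$
\nu_{n,k}=\nu'_{n-1,k-1}+\frac{[k+1](1+Aq^k)(1+C)}{1-ACq^{2k+1}}\;\nu_{n-1,k+1}.
$$

Multiply by $(ACq^{2k+1};q^2)_{(n-k)/2}$. This is the normalizing factor of both $\nu_{n,k}$ and $\nu'_{n-1,k-1}$. If $k<n$, it is $1-ACq^{2k+1}$ times the normalizing factor of $\nu_{n-1,k+1}$. If $k=n$, the last term is zero. This proves the recurrence, and nonnegativity follows from $\tau_{0,0}=1$ by induction. ∎

## 3. Matchings and multivariate moments

A *path* has steps $(1,1)$ and $(1,-1)$ and never goes below height $0$. For a down step, let $h$ be its starting height and let $u$ be the number of up steps after it. Iterating Theorem 1 gives

$$
\tau_{n,k}=\sum_{\text{paths }(0,0)\to(n,k)}\ \prod_{\text{down steps}}[h]\,(1+Aq^{h-1})(1+Cq^{2u}).\tag{3}
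$$

### Matchings

We use the standard encoding of matchings by labelled paths (see [2]). Let $\sigma$ be a partial matching of $\{1,\dots,n\}$ with $k$ fixed points. Let $\operatorname{cr}(\sigma)$ count the pairs of crossing arcs, together with the pairs formed by an arc and a fixed point beneath it. Read the right ends of arcs as down steps and all other vertices as up steps. This gives a path to $(n,k)$.

To recover $\sigma$ from the path, match each down step in turn to one of the $h$ earlier up steps not yet used. If we choose the $(i+1)$st most recent, the new arc has exactly $i$ crossings with fixed points or with arcs that end later. Each crossing is counted once in this way, so the choices account for the factor $[h]$ in (3). Therefore

$$
\tau_{n,k}=\sum_\sigma q^{\operatorname{cr}(\sigma)}\prod_{\text{arcs}}(1+Aq^{h-1})(1+Cq^{2u}),
$$

where $h$ and $u$ refer to the right end of the arc. Expanding the binomials gives Cho's sum over decorated matchings [1, Theorem 4.6].

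### Multivariate moments

For integers $\kappa_1\ge\dots\ge\kappa_n\ge0$, the multivariate moment is

$$
V_\kappa=\det(\nu_{\kappa_i+n-i,\;n-j})_{i,j=1}^n.
$$

Its *minimal numerator* $T_\kappa$ is its numerator in lowest terms, scaled so that the denominator has constant term $1$.

**Theorem 2** (Cho [1, Theorem 5.1]). *The polynomial $(-1)^{\kappa_2+\kappa_4+\cdots}\,T_\kappa$ has nonnegative integer coefficients.*

We follow Cho's outline: split by parity, shift $C$ in each column, count disjoint paths, and evaluate at $A=C=q=1$. Two steps become simpler. The shifted weights turn out to be ordinary edge weights on a single graph, so no special involution has to be checked. The sign comes directly from Laplace expansion.

Call a rational function *positive* if it equals $P/Q$, where $P$ has nonnegative integer coefficients and $Q$ is a product of factors $1-ACq^e$ with $e\ge1$. Products of positive functions are positive.

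In such a representation, $P$ is the minimal numerator. This is clear if $P=0$. Otherwise, each factor $1-ACq^e$ is irreducible and vanishes at $A=C=q=1$, where $P$ does not vanish.

**Lemma 3.** *Let $r_0>\dots>r_m\ge0$ and $k\ge2m$ be integers of the same parity. Then $\Delta=\det(\nu_{r_i,\,k-2j})_{i,j=0}^m$ is positive.*

*Proof.* If $r_j<k-2j$ for some $j$, then all entries lying in a row $\ge j$ and a column $\le j$ vanish, so $\Delta=0$. Assume therefore that $r_j\ge k-2j$ for all $j$.

Section 2 gives $(J')^re_0=KJ^re_0$, that is,

$$
\nu'_{r,l}=\nu_{r,l}-tg_{l+1}g_{l+2}\,\nu_{r,l+2}.
$$

By iteration, replacing $C$ by $Cq^{2j}$ in column $j$ adds to that column a linear combination of the columns $0,\dots,j-1$. Doing this in every column leaves $\Delta$ unchanged.

Put $d_l=(ACq;q^2)_l$. The new $(i,j)$ entry is $\tau_{r_i,k-2j}(A,Cq^{2j};q)\,d_{k-j}/d_{(r_i+k)/2}$. Thus $\Delta=P/Q$ with

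$$
P=\det\bigl(\tau_{r_i,k-2j}(A,Cq^{2j};q)\bigr)_{i,j=0}^m,\qquad
Q=\prod_{j=0}^m\frac{d_{(r_j+k)/2}}{d_{k-j}}.
$$

Since $(r_j+k)/2\ge k-j$, the denominator $Q$ has the required form.

By (3), the $(i,j)$ entry in $P$ is a sum over paths from $(-r_i,0)$ to $(0,k-2j)$. The sum of the two coordinates increases by $2$ at an up step and is unchanged at a down step. So a down step from $(x,h)$ satisfies $2u+2j=k-x-h$, and its weight is

$$
[h]\,(1+Aq^{h-1})(1+Cq^{\,k-x-h}).
$$

This depends only on the edge, and not on the path or on $i$ and $j$.

The Lindström–Gessel–Viennot lemma [3, 5] states that, in an edge-weighted acyclic digraph, the determinant of the source-to-sink path sums equals the sum over vertex-disjoint path families, each counted with its weight and the sign of its permutation. Here all heights at a given abscissa have the same parity, so disjoint paths cannot change their vertical order. Only the identity permutation occurs, and $P$ has nonnegative integer coefficients. ∎

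*Proof of Theorem 2.* Within $\{1,\dots,n\}$, let $E$ be the set of even indices and let $R=\{i:\kappa_i\equiv i \pmod 2\}$. The $(i,j)$ entry of the matrix defining $V_\kappa$ vanishes outside the blocks $R\times E$ and $R^c\times E^c$.

If $|R|\ne|E|$, then $V_\kappa=0$. Otherwise Laplace expansion gives $V_\kappa=(-1)^\epsilon\Delta_1\Delta_2$. Here $\Delta_1$ and $\Delta_2$ are determinants as in Lemma 3, an empty one being $1$, and

$$
\epsilon=\sum_{i\in R}i+\sum_{j\in E}j\equiv|R\setminus E|=|E\setminus R|\equiv\kappa_2+\kappa_4+\cdots\pmod 2.
$$

So $(-1)^{\kappa_2+\kappa_4+\cdots}V_\kappa$ is positive. ∎

## 4. The same argument with four parameters

Put $z=abcd$. The monic Askey–Wilson polynomials (see [4, §1]) are defined by $P_{-1}=0$, $P_0=1$ and

$$
xP_j=P_{j+1}+\tfrac12(a+a^{-1}-A_j-C_j)P_j+\tfrac14A_{j-1}C_jP_{j-1},
$$

where

$$
A_j=\frac{(1-abq^j)(1-acq^j)(1-adq^j)(1-zq^{j-1})}{a(1-zq^{2j-1})(1-zq^{2j})},
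$$

$$
C_j=\frac{a(1-q^j)(1-bcq^{j-1})(1-bdq^{j-1})(1-cdq^{j-1})}{(1-zq^{2j-2})(1-zq^{2j-1})}.
$$

Their moment functional $\mathcal L$ sends a polynomial to its coefficient of $P_0$. I have not seen the following formula in the literature.

**Theorem 4.** *We have*

$$
(abcd;q)_n\;\mathcal L\bigl((1-2ax+a^2)^n\bigr)=\sum_{\text{paths }(0,0)\to(2n,0)}\ \prod_{\text{down steps}}W(h,u),
$$

*where $h$ and $u$ are as in (3), and*

$$
\begin{aligned}
W(2j+1,u)&=(1-abq^u)(1-acq^j)(1-adq^j),\\
W(2j,u)&=(a^2-abq^u)(1-q^j)(1-cdq^{j-1}).
\end{aligned}
$$

*Proof.* Define $J$ as in Section 2, now with $\lambda_{2j+1}=aA_j$ and $\lambda_{2j}=aC_j$, and let $\nu_{n,k}$ be the $k$th entry of $J^ne_0$. Then

$$
J^2e_{2j}=e_{2j+2}+a(A_j+C_j)e_{2j}+a^2A_{j-1}C_j\,e_{2j-2},
$$

the last term being absent for $j=0$. This is also how multiplication by $1-2ax+a^2$ acts on the basis $(-2a)^jP_j$. Hence $\mathcal L((1-2ax+a^2)^n)=\nu_{2n,0}$.

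Let a prime now denote $b\mapsto bq$. Grouping factors shows that (1) holds with

$$
\begin{aligned}
g_{2j}&=\frac{a^2(1-q^j)(1-cdq^{j-1})}{1-zq^{2j-1}}, &
h_{2j}&=\frac{(1-abq^j)(1-zq^{j-1})}{1-zq^{2j-1}},\\
g_{2j+1}&=\frac{(1-acq^j)(1-adq^j)}{1-zq^{2j}}, &
h_{2j+1}&=\frac{(1-bcq^j)(1-bdq^j)}{1-zq^{2j}}.
\end{aligned}
$$

Identity (2) is an instance of

$$
(1-wX)(1-wY)=(1-w)(1-wXY)+w(1-X)(1-Y).
$$

Take $(w,X,Y)=(ab,\,q^j,\,cdq^{j-1})$ and then $(b/a,\,acq^j,\,adq^j)$. This gives $h_k=s_k+(b/a)g_k$, where $s_k=1-ab$ for even $k$ and $s_k=1-b/a$ for odd $k$.

Define $D$ from the new $g_k$, and put $S=\operatorname{diag}(s_k)$ and $K=I+(b/a)D^2$. Since $s_{k+1}=s_{k-1}$, we have $J=UK+SD$ and $J'=KU+SD$. The matrix $K$ commutes with $D$. It also commutes with $S$, because it preserves the parity of indices. Exactly as in Section 2,

$$
\nu_{n,k}=\nu'_{n-1,k-1}+s_kg_{k+1}\,\nu_{n-1,k+1}.
$$

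Now $s_kg_{k+1}=W(k+1,0)/(1-zq^k)$. So the normalized quantities $\tau_{n,k}=(zq^k;q)_{(n-k)/2}\,\nu_{n,k}$ satisfy

$$
\tau_{n,k}=\tau'_{n-1,k-1}+W(k+1,0)\,\tau_{n-1,k+1}.
$$

Iterating, and using $W(h,u)'=W(h,u+1)$, gives the theorem. ∎
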